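\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\title[Uniqueness for 1D degenerate Navier-Stokes flows with vacuum]{Uniqueness of weak solutions to the 1D viscous shallow water and degenerate Navier-Stokes systems with vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q35, 76N10, 35A02, 35D30, 35B30, 35K65}
\keywords{Viscous shallow water system, degenerate viscosity, vacuum, uniqueness of weak solutions, scalar conservation law, time-dependent flux}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\dd{\mathrm{d}}
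\def\pa{\partial}
\def\loc{\mathrm{loc}}
\def\A{\mathsf{A}}
\def\eps{\varepsilon}
\def\tY{\widetilde{Y}}
\def\tH{\widetilde{H}}
\def\tA{\widetilde{A}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
The one-dimensional compressible Navier-Stokes system with viscosity $\rho^\alpha$ and pressure $\rho^\gamma$ is known to have global weak solutions for large data with vacuum. We prove that weak solutions are unique when $\gamma\ge2\alpha$ or $\gamma=\alpha$, a range that contains the viscous shallow water system. The result holds for solutions with bounded, uniformly continuous density, and in particular for all Bresch-Desjardins entropy weak solutions, with no assumption on the vacuum set. The proof reduces the system to a scalar viscous conservation law whose time-dependent flux records the history of the pressure. For periodic flows we obtain global well-posedness for every continuous density and every velocity of finite energy. An explicit example shows that uniqueness fails if the density is allowed to become discontinuous.
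\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the one-dimensional barotropic Navier-Stokes system with density-dependent viscosity:
\begin{equation}\label{eq:NS}
\begin{cases}
\,\,\pa_t\rho+\pa_x(\rho u)=0,\qquad x\in\R,\quad t\ge0,\\
\,\,\pa_t(\rho u)+\pa_x\big(\rho u^2+p(\rho)\big)=\pa_x\big(\mu(\rho)\pa_xu\big),
\end{cases}
\end{equation}
with prescribed initial density and momentum
\[
\rho(x,0)=\rho^0(x),\qquad (\rho u)(x,0)=\rho^0(x)u^0(x).
\]
The unknowns are the density $\rho\ge0$ and the velocity $u$. The pressure and the viscosity follow the power laws
\[
p(\rho)=\kappa\rho^\gamma,\qquad \mu(\rho)=\nu\rho^\alpha,\qquad \kappa,\nu,\alpha,\gamma>0,
\]
so the momentum equation degenerates on the \emph{vacuum} set $\{\rho=0\}$.

The main example is $\alpha=1$, $\gamma=2$. Then \eqref{eq:NS} is the \emph{viscous shallow water}, or \emph{Saint-Venant}, system derived by Gerbeau and Perthame \cite{GP}. In this model $\rho$ is the depth of the water, and vacuum is dry ground. A second family of examples comes from the Chapman-Enskog expansion, in which the viscosity is a power $\omega\in[\frac12,1]$ of the temperature. For isentropic flow this gives $\alpha=\omega(\gamma-1)$, so that $\gamma\ge2\alpha$ whenever $1<\gamma\le2$. Liu, Xin, and Yang \cite{LXY} proposed such laws for flows with vacuum, after Hoff and Serre \cite{HSe} had shown that continuous dependence fails there for constant viscosity.

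Away from vacuum, the theory of \eqref{eq:NS} is well developed. Global strong solutions for large data go back to Kanel' \cite{Ka} for constant viscosity. Degenerate viscosities were treated by Mellet and Vasseur \cite{MV2}, Haspot \cite{Ha2}, Constantin, Drivas, Nguyen, and Pasqualotto \cite{CDNP}, and Burtea and Haspot \cite{BH}.

When vacuum is present, the basic tool is the entropy of Bresch and Desjardins \cite{BD}, which bounds $\pa_x\rho^{\alpha-1/2}$ in $L^2$; see also \cite{MV1}. For $\alpha>\frac12$, global \emph{entropy weak solutions} were constructed by Li, Li, and Xin \cite{LLX} on bounded and periodic domains, and by Jiu and Xin \cite{JX} on the line. Existence in higher dimensions is due to Vasseur and Yu \cite{VY} and to Li and Xin \cite{LX}.

Much less is known about uniqueness. It has been proved for free boundary problems in which the fluid fills one interval and the density has a prescribed behavior at its ends \cite{JXZ,ZF,LWX,XZZ}. It is also known for a short time for suitably regular data \cite{LLX}, and in weak-strong form \cite{Ha1}. However, it was shown in \cite{LLX} that on bounded and periodic domains the vacuum disappears in finite time, and that the velocity gradient blows up as this happens. Singularities are therefore unavoidable. To our knowledge, it has remained open whether the global weak solutions of \cite{LLX,JX} are determined by their initial data, even for the shallow water system.

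We answer this question affirmatively under the assumption
\begin{equation}\label{eq:range}
\gamma\ge2\alpha\qquad\text{or}\qquad\gamma=\alpha.
\end{equation}
Theorem \ref{thm:main} gives uniqueness, together with a H\"older stability estimate, among weak solutions whose density is bounded and uniformly continuous. This class contains all entropy weak solutions. It also admits every $\alpha>0$, and data of infinite Bresch-Desjardins entropy, such as a water depth that vanishes linearly at the shore. The vacuum set is arbitrary and may change its topology, and no energy inequality is required. For periodic flows, Theorem \ref{thm:exist} adds existence and continuous dependence for all continuous densities and all velocities of finite energy.

Our starting point is an idea of Leslie and Tan \cite{LT2}. Extending \cite{BG,LT1}, they reduce the pressureless Euler-Poisson-alignment system to a scalar law for the cumulative distribution function $M$. The alignment force is absorbed into a modified velocity, and the Poisson force into a time-dependent flux. We treat the viscosity and the pressure of \eqref{eq:NS} in these two ways, and arrive at
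\begin{equation}\label{eq:scalar}
\pa_tM+\pa_x\big(\A(M,t)\big)=\pa_x\big(h(\pa_xM)\big),\qquad h(\rho)\triangleq\frac{\nu}{\alpha}\rho^\alpha.
\end{equation}
Without pressure the flux does not depend on time, and such reductions appear in \cite{So,NT}. For $\alpha=\gamma=1$, Brenier \cite{Br} found a Lagrangian formulation of \eqref{eq:NS} that is well posed in $L^2$ by monotonicity. His argument uses that the pressure is proportional to the viscosity, which is not the case for shallow water.

Equation \eqref{eq:scalar} differs from the scalar law of \cite{LT2} in two respects. First, its flux is merely continuous, so $L^1$ estimates involving the Lipschitz norm of the flux are unavailable. We use instead a maximum principle for a convex potential of the inverse of $M$. Second, the flux is itself unknown, since it contains the time integral of the pressure along particle paths. The maximum principle controls the time integral of $h(\rho)$, and to pass from this to the time integral of $p(\rho)$ one must exclude oscillations. We do so by proving that \emph{every} weak solution satisfies the one-sided bound
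\begin{equation}\label{eq:onesidedintro}
\mu(\rho)\,\pa_xu\le \frac Kt
\end{equation}
in an integrated sense along every particle path. This leaves a logarithmic loss, which an Osgood argument absorbs, as in Yudovich's theorem \cite{Yu}. The bound \eqref{eq:onesidedintro} is in the spirit of the regularizing effects of B\'enilan and Crandall \cite{BC}, and our proof of it uses a three-point maximum principle of the kind introduced by Korevaar \cite{Ko}. One-sided bounds on the stress for smooth solutions with positive density were found in \cite{CDNP}.
\medskip

We proceed in four steps. Section \ref{sec:scalar} defines weak solutions and shows that each of them solves \eqref{eq:scalar}, written in mass coordinates. Section \ref{sec:unique} contains the one-sided bound and the proof of uniqueness and stability. Section \ref{sec:exist} establishes existence and continuous dependence for periodic data. Section \ref{sec:disc} shows that continuity of the density cannot be dropped.

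\section{The scalar conservation law}\label{sec:scalar}

We first derive \eqref{eq:scalar} for smooth flows, and then justify the reduction for weak solutions. Assumption \eqref{eq:range} is not needed in this section. We write $j=\rho u$ and $j^0=\rho^0u^0$.

\subsection{Key quantities}
Let $(\rho,u)$ be a smooth solution with $\rho>0$. Since $\rho h'(\rho)=\mu(\rho)$, the continuity equation shows that the viscous stress is a material derivative:
\begin{equation}\label{eq:stress}
S\triangleq\mu(\rho)\pa_xu=-(\pa_t+u\pa_x)h(\rho).
\end{equation}
Hence the effective velocity $\psi=u+\rho^{-1}\pa_xh(\rho)$ of \cite{Ka,BD} satisfies
\[
\pa_t(\rho\psi)+\pa_x\big(\rho\psi u+p(\rho)\big)=0.
\]
Suitable primitives $M$ of $\rho$ and $Q$ of $\rho\psi$ therefore solve
\[
\pa_tM+u\pa_xM=0,\qquad \pa_tQ+u\pa_xQ=-p(\rho).
\]
Thus $Q=\A(M,t)$, where $-\pa_t\A(m,t)$ is the pressure on the particle path $\{M=m\}$. Substituting $\rho u=\pa_x(Q-h(\rho))$ into $\pa_tM=-\rho u$ gives \eqref{eq:scalar}.

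It is convenient to regard the pressure as a function of $h$:
\begin{equation}\label{def:f}
p(\rho)=f(h(\rho)),\qquad f(z)\triangleq\kappa\Big(\frac{\alpha z}{\nu}\Big)^{\gamma/\alpha}.
\end{equation}
The function $f$ is increasing. It is convex and locally Lipschitz on $[0,\infty)$ if $\gamma\ge\alpha$. Assumption \eqref{eq:range} says exactly that $f'$ is locally Lipschitz on $[0,\infty)$.

\subsection{Weak solutions}
There are two usual ways to give a meaning to $S$ in the presence of vacuum, and we allow both.

\begin{definition}\label{def:weak}
Let $T>0$ and $j^0=\rho^0u^0\in L^1_\loc(\R)$. A pair $(\rho,u)$ is a \emph{weak solution} of \eqref{eq:NS} on $[0,T]$ if the following hold.
\begin{itemize}
\item The density $\rho\ge0$ is bounded and uniformly continuous on $\R\times[0,T]$, and $\rho(\cdot,0)=\rho^0$.
\item The velocity $u$ is measurable, it is set to zero on $\{\rho=0\}$, and
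\[
\operatorname*{ess\,sup}_{0<t<T}\ \sup_{x\in\R}\int_x^{x+1}\rho u^2\,\dd y<\infty.
\]
\item The stress $S$ is defined by one of the following.
\begin{itemize}
\item[(V1)] We have $\alpha>\frac12$ and $\pa_x\rho^{\alpha-1/2}\in L^2_\loc(\R\times[0,T])$, and $S=\pa_x(\mu u)-u\pa_x\mu$, that is,
\[
\langle S,\varphi\rangle=-\nu\iint\sqrt\rho\,u\Big(\rho^{\alpha-\frac12}\pa_x\varphi+\frac{2\alpha}{2\alpha-1}\,\varphi\,\pa_x\rho^{\alpha-\frac12}\Big)\dd x\,\dd t.
\]
\item[(V2)] The weak derivative $\pa_xu$ exists in the open set $\mathcal O=\{\rho>0,\ 0<t<T\}$, we have $\mathbf 1_{\mathcal O}\sqrt\mu\,\pa_xu\in L^2_\loc(\R\times[0,T])$, and $S=\mathbf 1_{\mathcal O}\,\mu\,\pa_xu$.
\end{itemize}
\item The equation $\pa_t\rho+\pa_xj=0$ holds in distributions, and for all $\varphi\in C_c^\infty(\R\times[0,T))$,
\begin{equation}\label{eq:mom}
\iint\Big[j\,\pa_t\varphi+\big(\rho u^2+p(\rho)\big)\pa_x\varphi\Big]\dd x\,\dd t+\int j^0\varphi(\cdot,0)\,\dd x=\langle S,\pa_x\varphi\rangle.
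\end{equation}
\end{itemize}
\end{definition}

\begin{remark}\label{rem:BD}
The entropy weak solutions of \cite{LLX,JX}, periodic or on the line, are weak solutions of type (V1). For them the first condition is automatic. Indeed, $\pa_x\rho^{\alpha-1/2}$ and $\sqrt\rho\,u$ are bounded in $L^2$ uniformly in time, and the mass of unit intervals is bounded. Hence $\rho$ is bounded and uniformly H\"older continuous in $x$, and the continuity equation gives uniform continuity in $t$. Type (V2) is the natural one for free boundary problems.
\end{remark}

\subsection{Mass coordinates}
Fix a weak solution, a primitive $M^0$ of $\rho^0$, and $\chi_0\in C_c^\infty(\R)$ with integral one. Let $M(\cdot,t)$ be the primitive of $\rho(\cdot,t)$ for which
\[
\int M(x,t)\chi_0\,\dd x=\int M^0\chi_0\,\dd x-\int_0^t\!\!\int j\chi_0\,\dd x\,\dd s.
\]
Then $M$ is continuous, $M(\cdot,0)=M^0$, and
\[
\pa_xM=\rho,\qquad \pa_tM=-j\in L^2_\loc(\R\times[0,T]).
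\]
The \emph{mass interval} $I\triangleq(M(-\infty,t),M(+\infty,t))$ does not depend on $t$. To see this, note that
\[
\Big|\int_x^{x+1}\big(M(y,t)-M^0(y)\big)\dd y\Big|\le C\int_0^t\Big(\int_x^{x+1}\rho(y,s)\,\dd y\Big)^{1/2}\dd s.
\]
The right side is bounded, so each endpoint is finite either for all $t$ or for none. If it is finite, the right side tends to zero at the corresponding infinity, by dominated convergence. If $\rho^0\equiv0$, it follows that $\rho\equiv0$, and we exclude this case from now on. We denote by $\bar I$ the closure of $I$ in $\R$. Since $M$ is continuous and nondecreasing in $x$, the preimage under $M$ of a compact subset of $I$ is compact in $\R\times[0,T]$.

For $m\in I$ define
\[
X(m,t)\triangleq\min\{x:M(x,t)\ge m\},\qquad \varrho(m,t)\triangleq\rho(X(m,t),t),\qquad \tau\triangleq\frac1\varrho\in(0,\infty],
\]
and set $\varrho=0$ at the finite endpoints of $I$. The function $X(\cdot,t)$ is increasing and jumps across intervals of vacuum.

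\begin{lemma}\label{lem:mass}
The function $\varrho$ is continuous on $\bar I\times[0,T]$, and $\rho(x,t)=\varrho(M(x,t),t)$. For every $m_0\in I$ and $t\in[0,T]$,
\begin{equation}\label{eq:Xdiff}
\lim_{\substack{m,m'\to m_0\\ m\ne m'}}\frac{X(m',t)-X(m,t)}{m'-m}=\tau(m_0,t)\quad\text{in }(0,\infty].
\end{equation}
\end{lemma}

\begin{proof}
A level set of $M(\cdot,t)$ is either a point or a closed interval on which $\rho(\cdot,t)$ vanishes. This gives $\rho=\varrho(M,t)$.

Let $(m_n,t_n)\to(m,t)$ with $m\in I$. The points $X(m_n,t_n)$ are bounded, and every limit point $x$ satisfies $M(x,t)=m$. Hence $\varrho(m_n,t_n)\to\varrho(m,t)$. Next, given $\delta>0$, uniform continuity provides $r>0$ such that $\rho(x,t)\ge\delta$ implies $\rho(\cdot,t)\ge\delta/2$ on $[x-r,x+r]$. In that case $M(x,t)$ is at distance at least $r\delta/2$ from $\pa I$. So $\varrho\to0$ at $\pa I$, uniformly in $t$.

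Finally, $m'-m=\int_{X(m,t)}^{X(m',t)}\varrho(M(x,t),t)\,\dd x$. The reciprocal of the quotient in \eqref{eq:Xdiff} is therefore an average of values of $\varrho(\cdot,t)$ between $m$ and $m'$, and \eqref{eq:Xdiff} follows.
\end{proof}

We can now define the flux. Write $X^0=X(\cdot,0)$, and set
\begin{equation}\label{def:HP}
H\triangleq h(\varrho),\qquad P(m,t)\triangleq\int_0^tf(H(m,s))\,\dd s,
\end{equation}
\begin{equation}\label{def:A}
\A(m,t)\triangleq A(m)-P(m,t),\qquad A(m)\triangleq H(m,0)+\int_0^{X^0(m)}j^0\,\dd x.
\end{equation}
The functions $H$ and $P$ are bounded and continuous on $\bar I\times[0,T]$. The primitive of $j^0$ is constant on the level sets of $M^0$, so $A$ is continuous on $I$ by the argument used for $\varrho$. Let $Y^0$ be a primitive of $X^0$ on $I$, and define the \emph{potential}
\begin{equation}\label{def:Y}
Y(m,t)\triangleq Y^0(m)+\int_0^t\big(\A(m,s)-H(m,s)\big)\dd s.
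\end{equation}

\subsection{Derivation for weak solutions}
The next proposition is the form of \eqref{eq:scalar} that we shall use. Together with \eqref{eq:Xdiff}, it says that $\pa_tY+h(1/\pa_m^2Y)=\A$ at every point.

\begin{proposition}\label{prop:Y}
For every weak solution and every $t\in[0,T]$, the function $Y(\cdot,t)$ is a primitive of $X(\cdot,t)$ on $I$.
\end{proposition}

\begin{proof}
Call $\varphi$ \emph{admissible} if it has compact support in $\R\times[0,T)$, both $\varphi$ and $\pa_x\varphi$ are continuous, and $\pa_t\varphi\in L^2$. By even reflection in $t$ and mollification, such a function is a limit of smooth test functions, with uniform convergence of $\varphi$ and $\pa_x\varphi$ and $L^2$ convergence of $\pa_t\varphi$. The left side of \eqref{eq:mom} passes to this limit.

Fix $\zeta\in C_c^\infty(I)$ and $\chi\in C_c^\infty([0,T))$. The function $\varphi=\chi(t)\zeta(M)$ is admissible, and
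\begin{equation}\label{eq:test}
\pa_t\varphi=\chi'\zeta(M)-\chi j\zeta'(M),\qquad \pa_x\varphi=\chi\rho\zeta'(M).
\end{equation}
We claim that the right side of \eqref{eq:mom} also passes to the limit, and that for this $\varphi$ it equals
\begin{equation}\label{eq:visc}
\iint\chi'\rho h(\rho)\zeta'(M)\,\dd x\,\dd t+\chi(0)\int\rho^0h(\rho^0)\zeta'(M^0)\,\dd x.
\end{equation}
Let $\vartheta:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define $h_\delta$ by $h_\delta(0)=0$ and $h_\delta'(r)=\vartheta(r/\delta)h'(r)$.

\emph{Case} (V1). We have $\pa_xh(\rho)=\frac{2\nu}{2\alpha-1}\sqrt\rho\,\pa_x\rho^{\alpha-1/2}\in L^2_\loc$ and $u\pa_xh(\rho)\in L^1_\loc$. Also $S=\pa_x(\mu u)-\alpha u\pa_xh(\rho)$. In $\mathcal O$, both $\pa_x\rho$ and $j$ are locally square integrable. Mollifying the continuity equation, we obtain there
\begin{align*}
\pa_th_\delta(\rho)&=-\pa_x\big(h_\delta'(\rho)j\big)+h_\delta''(\rho)j\,\pa_x\rho\\
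&=-\pa_x\big(\vartheta(\tfrac\rho\delta)\mu u\big)+\Big((\alpha-1)\vartheta(\tfrac\rho\delta)+\tfrac\rho\delta\vartheta'(\tfrac\rho\delta)\Big)u\pa_xh(\rho).
\end{align*}
All terms vanish on the open set $\{\rho<\delta\}$, so the identity holds on $\R\times(0,T)$. As $\delta\to0$, dominated convergence yields $S=-\pa_th(\rho)-u\pa_xh(\rho)$. Since $\rho$ is continuous up to $t=0$, for smooth $\varphi$ we get
\[
\langle S,\pa_x\varphi\rangle=-\iint\pa_xh(\rho)\,(\pa_t\varphi+u\pa_x\varphi)\,\dd x\,\dd t+\int h(\rho^0)\pa_x\varphi(\cdot,0)\,\dd x.
\]
This expression extends to admissible $\varphi$. Inserting \eqref{eq:test} and integrating by parts in $x$ gives \eqref{eq:visc}.

\emph{Case} (V2). Here $S\in L^2_\loc$, so the passage to the limit is immediate. In $\mathcal O$ we have $u,\pa_xu\in L^2_\loc$. The commutator lemma of DiPerna and Lions \cite{DL} then gives $\pa_tb(\rho)+\pa_x(b(\rho)u)+(\rho b'(\rho)-b(\rho))\pa_xu=0$ in $\mathcal O$, for every $b\in C^1$. With $b(r)=rh_\delta(r)$ this reads
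\[
\pa_t\big(\rho h_\delta(\rho)\big)+\pa_x\big(jh_\delta(\rho)\big)+\vartheta(\tfrac\rho\delta)\rho S=0,
\]
which again holds on all of $\R\times(0,T)$. We let $\delta\to0$ and test with the admissible function $\chi\zeta'(M)$. This shows that $\iint S\chi\rho\zeta'(M)\,\dd x\,\dd t$ equals \eqref{eq:visc}, and the claim is proved.

Now insert \eqref{eq:test} and \eqref{eq:visc} into \eqref{eq:mom}. The convective terms cancel. Changing variables by $\dd m=\rho\,\dd x$, we find that
\[
w(t)\triangleq\int j\zeta(M)\,\dd x-\int H\zeta'\,\dd m
\]
has weak derivative $\int f(H)\zeta'\,\dd m$ and initial value
\[
\int j^0\zeta(M^0)\,\dd x-\int H(m,0)\zeta'\,\dd m=-\int A\zeta'\,\dd m.
\]
Consequently, for almost every $t$,
\begin{equation}\label{eq:jflux}
\int j\zeta(M)\,\dd x=-\int(\A-H)\zeta'\,\dd m.
\end{equation}
Let $Z$ be a primitive of $\zeta$. By Fubini's theorem and $\pa_tM=-j$,
\[
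\int\zeta\,\big(X(\cdot,t)-X^0\big)\dd m=-\int\big(Z(M(x,t))-Z(M^0(x))\big)\dd x=\int_0^t\!\!\int j\zeta(M)\,\dd x\,\dd s.
\]
By \eqref{eq:jflux} and \eqref{def:Y}, the last integral equals $-\int(Y(\cdot,t)-Y^0)\zeta'\,\dd m$. Since $\zeta$ is arbitrary, the proposition follows.
\end{proof}

\section{Uniqueness and stability}\label{sec:unique}

We now state the main result. Quantities attached to a second solution carry a tilde, and $\|\cdot\|$ denotes the supremum norm on $I$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}, and let $(\rho,u)$ and $(\widetilde\rho,\widetilde u)$ be weak solutions of \eqref{eq:NS} on $[0,T]$, each of either type.
\begin{itemize}
\item[(i)] If $\rho^0=\widetilde\rho^{\,0}$ and $\rho^0u^0=\widetilde\rho^{\,0}\widetilde u^0$, then $\rho=\widetilde\rho$ everywhere and $u=\widetilde u$ almost everywhere.
\item[(ii)] Suppose that $\rho,\widetilde\rho\le\bar\rho$, that the mass intervals coincide, and that $Y^0-\tY^0$ and $A-\tA$ extend to bounded continuous functions on $\bar I$. If $d\in(0,1]$ and
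\[
\|Y^0-\tY^0\|+T\|A-\tA\|\le d,
\]
then
\begin{equation}\label{eq:stability}
\sup_{0\le t\le T}\|Y(\cdot,t)-\tY(\cdot,t)\|\le Cd^{\,\theta}.
\end{equation}
The constants $C$ and $\theta\in(0,1]$ depend only on $\bar\rho$, $T$, $\kappa$, $\nu$, $\alpha$, and $\gamma$.
\end{itemize}
\end{theorem}

By Remark \ref{rem:BD}, part (i) shows that entropy weak solutions of the viscous shallow water system are unique. For the proof, we set
\[
\bar h=h(\bar\rho),\qquad \bar p=p(\bar\rho),\qquad L=\max_{[0,\bar h]}f',\qquad \langle m\rangle=\sqrt{1+m^2}.
\]

\subsection{A maximum principle}
The first lemma compares densities at a point where potentials touch. It remains valid at vacuum points, and it is where the continuity of the density enters.

\begin{lemma}\label{lem:touch}
For $i=1,2,3$, let $(Y_i,\varrho_i,\tau_i,H_i)$ belong to some weak solution at some fixed time. Assume that the mass interval $I$ is common to all three and that $\varrho_i\le\bar\rho$. Let $\lambda\in(0,1)$, $a\in[\frac12,1]$, $\eta>0$, and $b=\lambda a+1-\lambda$. If $m_0\in\pa I$, or if $m_0\in I$ is a local maximum point of
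\[
\lambda Y_1+(1-\lambda)Y_2-Y_3-\eta\langle m\rangle,
\]
then at $m_0$
\begin{equation}\label{eq:touch}
bH_3-\lambda aH_1-(1-\lambda)H_2\le C_0\big(\lambda(1-\lambda)(1-a)^2+\eta\big),
\end{equation}
where $C_0$ depends only on $\bar\rho$, $\nu$, and $\alpha$.
\end{lemma}

\begin{proof}
There is nothing to prove if $\varrho_3(m_0)=0$. Otherwise $m_0\in I$ and $\tau_3(m_0)<\infty$. We then have, at $m_0$,
\begin{equation}\label{eq:tau}
\lambda\tau_1+(1-\lambda)\tau_2\le\tau_3+\eta.
\end{equation}
If not, Proposition \ref{prop:Y}, \eqref{eq:Xdiff}, and $\langle m\rangle''\le1$ would make the function in the statement strictly convex near $m_0$, which is impossible at a local maximum. In particular $\tau_1$ and $\tau_2$ are finite at $m_0$.

Put $r=1/(1+\alpha)$. H\"older's inequality gives
\[
\lambda a^r+1-\lambda\le\big(\lambda a\tau_1^{-\alpha}+(1-\lambda)\tau_2^{-\alpha}\big)^r\big(\lambda\tau_1+(1-\lambda)\tau_2\big)^{\alpha r}.
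\]
Let $c=(\lambda a^r+1-\lambda)^{1+\alpha}\le1$. Using \eqref{eq:tau}, we deduce
\[
\lambda aH_1+(1-\lambda)H_2\ge c\,(1+\eta\varrho_3)^{-\alpha}H_3\ge(c-\alpha\bar\rho\eta)H_3.
\]
Finally, $b-c$ is the gap in Jensen's inequality for $z\mapsto z^{1+\alpha}$ at the points $a^r,1\in[\frac12,1]$. Hence $b-c\le C_\alpha\lambda(1-\lambda)(1-a^r)^2\le C_\alpha\lambda(1-\lambda)(1-a)^2$, and \eqref{eq:touch} follows.
\end{proof}

We combine this with a standard fact.

\begin{lemma}\label{lem:max}
Let $V$ and $\pa_tV$ be bounded and continuous on $\bar I\times[0,T]$, and let $g$ be bounded and measurable on $[0,T]$. Suppose that $\pa_tV(m,t)\le g(t)+C_0\eta$ whenever $\eta>0$ and $m$ maximizes $V(\cdot,t)-\eta\langle\cdot\rangle$ over $\bar I$. Then
\[
V(m,t)\le\sup V(\cdot,0)+\int_0^tg(s)\,\dd s\qquad\text{on }\bar I\times[0,T].
\]
\end{lemma}

\begin{proof}
The function $\Lambda(t)=\max_{\bar I}\big(V(\cdot,t)-\eta\langle\cdot\rangle\big)$ is Lipschitz. Wherever it is differentiable in $(0,T)$, its derivative equals $\pa_tV$ at any maximum point. Integrate in time and let $\eta\to0$.
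\end{proof}

\subsection{A one-sided bound on the viscous stress}
By \eqref{eq:stress}, the stress in mass coordinates is $-\pa_tH$. The following is therefore the precise form of \eqref{eq:onesidedintro}.

\begin{proposition}\label{prop:onesided}
Let $\gamma\ge\alpha$, and let $(\rho,u)$ be a weak solution on $[0,T]$ with $\rho\le\bar\rho$. Set $K=(2C_0+\bar pT)e^{2LT}$. Then for every $m\in I$, the function
\[
t\mapsto H(m,t)+K\log t
\]
is nondecreasing on $(0,T]$. In particular,
\begin{equation}\label{eq:var}
\Var_{[s,T]}H(m,\cdot)\le\bar h+2K\log\frac Ts,\qquad 0<s\le T.
\end{equation}
\end{proposition}

\begin{proof}
For $\eps\in(0,\frac12]$ and $t\in[0,T]$, define
\[
\Omega(\eps,t)\triangleq\sup\big\{H(m,s)-H(m,s'):\ m\in I,\ \ 0\le s'\le t,\ \ (1-\eps)s'\le s\le s'\big\}.
\]
This function takes values in $[0,\bar h]$ and is nondecreasing in both variables. We will show that $\Omega\le K\eps$.

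Fix $\eps$ and $\lambda\in(0,1)$. Put $a=1-\eps$ and $b=\lambda a+1-\lambda=1-\lambda\eps$, and consider
\[
D(m,t)\triangleq\lambda Y(m,at)+(1-\lambda)Y(m,t)-Y(m,bt).
\]
The terms $Y^0$ and $tA$ in \eqref{def:Y} cancel in this combination. Thus $D$ and $\pa_tD$ extend to bounded continuous functions on $\bar I\times[0,T]$, and $D(\cdot,0)=0$. Suppressing $m$, we have
\[
\pa_tD=\Big[bH(bt)-\lambda aH(at)-(1-\lambda)H(t)\Big]+\Big[\lambda a\int_{at}^{bt}f(H)\,\dd s-(1-\lambda)\int_{bt}^tf(H)\,\dd s\Big].
\]
At a maximum point of $D(\cdot,t)-\eta\langle\cdot\rangle$, Lemma \ref{lem:touch} bounds the first bracket by $C_0(\lambda(1-\lambda)\eps^2+\eta)$.

The two intervals in the second bracket have lengths $(1-\lambda)\eps t$ and $\lambda\eps t$. Since $a\le1$ and $f\ge0$, this bracket is at most
\[
\lambda(1-\lambda)\eps t\Big(\max_{[at,bt]}f(H)-\min_{[bt,t]}f(H)\Big)\le\lambda(1-\lambda)\eps t\,L\,\Omega(\eps,t).
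\]
In the last step we used $0\le f'\le L$, so that only a decrease of $H$ contributes. Lemma \ref{lem:max} now gives
\begin{equation}\label{eq:D}
D(m,t)\le\lambda(1-\lambda)\eps t\,E,\qquad E\triangleq C_0\eps+L\int_0^t\Omega(\eps,s)\,\dd s.
\end{equation}

Fix $m\in I$ and $t>0$, and let $\sigma=\big(Y(t)-Y(at)\big)/(\eps t)$. We can write $D$ in two ways:
\[
D=Y(t)-Y(t-\lambda\eps t)-\lambda\eps t\sigma=(1-\lambda)\eps t\sigma-\big(Y(at+(1-\lambda)\eps t)-Y(at)\big).
\]
Recall that $Y$ is $C^1$ in time and that $E$ does not depend on $\lambda$. Divide \eqref{eq:D} by $\lambda(1-\lambda)\eps t$. The limits $\lambda\to0$ and $\lambda\to1$ give, respectively,
\[
\pa_tY(t)-\sigma\le E,\qquad \sigma-\pa_tY(at)\le E.
\]
Adding these inequalities and using $\pa_tY=A-P-H$, we obtain
\[
H(at)-H(t)\le2E+P(t)-P(at)\le(2C_0+\bar pT)\eps+2L\int_0^t\Omega(\eps,s)\,\dd s.
\]
The right side is nondecreasing in $\eps$ and $t$, so it also bounds $\Omega(\eps,t)$. Gr\"onwall's inequality yields $\Omega(\eps,T)\le K\eps$.

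For $t/2\le s\le t$ it follows that $H(s)-H(t)\le K(1-s/t)\le K\log(t/s)$. This proves the monotonicity. Writing $H=(H+K\log t)-K\log t$ gives \eqref{eq:var}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We begin with (ii). Set
\[
V=Y-\tY,\qquad \Pi=P-\widetilde P,\qquad G=\int_0^t(H-\tH)\,\dd s,\qquad \Theta(t)=d+\int_0^t\|\Pi(\cdot,s)\|\,\dd s.
\]
By \eqref{def:Y},
\begin{equation}\label{eq:V}
\pa_tV=(A-\tA)-\Pi-(H-\tH).
\end{equation}
Apply Lemma \ref{lem:touch} with $a=1$, $Y_1=Y_2=Y(\cdot,t)$, and $Y_3=\tY(\cdot,t)$. It shows that $\tH-H\le C_0\eta$ at every maximum point of $V(\cdot,t)-\eta\langle\cdot\rangle$. Lemma \ref{lem:max}, and the same argument with the two solutions exchanged, give
\begin{equation}\label{eq:VG}
\|V(\cdot,t)\|\le\Theta(t),\qquad\text{and hence}\qquad\|G(\cdot,t)\|\le2\Theta(t).
\end{equation}
The second bound follows from the first by integrating \eqref{eq:V} in time.

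It remains to estimate the flux difference $\Pi$ in terms of $G$. We have
\[
\Pi(m,t)=\int_0^tk\,\pa_sG\,\dd s,\qquad k\triangleq\int_0^1f'\big(zH+(1-z)\tH\big)\dd z\in[0,L].
\]
By \eqref{eq:range}, $f'$ is Lipschitz on $[0,\bar h]$. Applying \eqref{eq:var} to both solutions, we find
\[
\Var_{[s,T]}k(m,\cdot)\le C\Big(1+\log\frac Ts\Big)\qquad\text{for all }m\in I,\ s\in(0,T].
\]
For $0<s\le t$, we use $|\Pi(m,s)|\le\bar ps$ and integrate by parts on $[s,t]$. With \eqref{eq:VG}, this gives
\[
|\Pi(m,t)|\le\bar ps+2\Theta(t)\big(2L+\Var_{[s,t]}k(m,\cdot)\big)\le\bar ps+C\,\Theta(t)\Big(1+\log\frac Ts\Big).
\]
The resulting bound holds trivially for $t<s\le T$ as well. As long as $\Theta(t)\le1$, we may choose $s=T\Theta(t)$ and conclude that
\[
\Theta'(t)\le C_1\Theta(t)\log\frac{e}{\Theta(t)}.
\]
Integration gives $\log(e/\Theta(t))\ge e^{-C_1t}\log(e/d)$. Therefore $\Theta(t)\le e\,d^{\,\theta}$ with $\theta=e^{-C_1T}$. If $e\,d^{\,\theta}<1$, this bound persists on $[0,T]$ by continuity. Otherwise $\Theta\le1+\bar pT\le(1+\bar pT)e\,d^{\,\theta}$. In both cases \eqref{eq:stability} follows from \eqref{eq:VG}.

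For (i), choose the same primitives $M^0$ and $Y^0$ for both solutions. Then the mass intervals agree and $A=\tA$. Letting $d\to0$ in (ii) gives $Y=\tY$. By Proposition \ref{prop:Y}, $X(\cdot,t)=\widetilde X(\cdot,t)$ almost everywhere for each $t$, so $M=\widetilde M$. Differentiating in $x$ and in $t$, we obtain $\rho=\widetilde\rho$ and $\rho u=\widetilde\rho\,\widetilde u$. \qed

\begin{remark}[Other pressure laws]
The proof applies without change to any pressure $p=f\circ h$ such that $f(0)=0$, $f$ is nondecreasing, and $f'$ is locally Lipschitz on $[0,\infty)$.
\end{remark}

\section{Periodic data: existence and approximability}\label{sec:exist}

The existence results of \cite{LLX,JX} require $\alpha>\frac12$ and finite Bresch-Desjardins entropy. In the periodic case, the scalar formulation removes both restrictions. Let $\T=\R/\mathbb Z$, and let $\mathcal D\subset C(\T)\times L^2(\T)$ be the set of pairs $(\rho^0,\sqrt{\rho^0}\,u^0)$ with $\rho^0\ge0$ and $\int_\T\rho^0\,\dd x=1$. Normalizing the mass only changes $\kappa$ and $\nu$.

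\begin{theorem}\label{thm:exist}
Assume \eqref{eq:range} and let $T>0$. For every datum in $\mathcal D$, the system \eqref{eq:NS} has exactly one weak solution on $[0,T]$. It is periodic and of type \emph{(V2)}, and it is smooth with positive density if the datum is. The map
\[
\big(\rho^0,\sqrt{\rho^0}\,u^0\big)\mapsto\big(\rho,\sqrt\rho\,u\big)
\]
is continuous from $\mathcal D$ to $C(\T\times[0,T])\times L^2(\T\times(0,T))$.
\end{theorem}

We use one classical fact about the nondegenerate problem. Smooth periodic data with $\min\rho^0>0$ generate a smooth local solution, and this solution can be continued as long as $\rho$ and $1/\rho$ remain bounded; see \cite{MV2,CDNP,BH}.

\begin{proof}
In Steps 1--3 we consider such a smooth solution, on its interval of existence within $[0,T]$. After a Galilean transformation, its total momentum is zero. Then $A$, $H$, and $U\triangleq\A-H$ are $1$-periodic in $m$.

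\emph{Step 1: Upper bound on the density.} Let $F(\rho)=\kappa(\rho^\gamma-\rho)/(\gamma-1)$, or $F(\rho)=\kappa\rho\log\rho$ if $\gamma=1$. The energy identity
\[
\frac{\dd}{\dd t}\int_\T\Big(\frac12\rho u^2+F(\rho)\Big)\dd x+\int_\T\mu(\pa_xu)^2\dd x=0
\]
and conservation of mass give
\begin{equation}\label{eq:energy}
\sup_t\int_\T\big(\rho u^2+p(\rho)\big)\dd x+\iint\mu(\pa_xu)^2\dd x\,\dd t\le C.
\end{equation}
In Steps 1 and 2, $C$ depends on the datum only through bounds for $\max\rho^0$ and $\int_\T\rho^0(u^0)^2\dd x$.

By Proposition \ref{prop:Y} and \eqref{eq:stress}, we have $\pa_mU=u(X,t)$ and $\pa_tU=(S-p)(X,t)$. Hence $J(x,t)\triangleq U(M(x,t),t)$ satisfies
\[
\pa_xJ=\rho u,\qquad \pa_tJ=S-p-\rho u^2,\qquad J(x,0)=\int_0^xj^0\,\dd y.
\]
Since $\alpha\le\gamma$, we have $|S|\le\mu(\pa_xu)^2+C(1+p)$. So \eqref{eq:energy} bounds both the mean and the oscillation of $J(\cdot,t)$. Therefore $|U|\le C$, and $H=A-P-U\le C$. We denote the resulting bound on $\rho$ by $\bar\rho$, and define $L$ as before.

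\emph{Step 2: Modulus of continuity.} By \eqref{eq:energy}, $|U(m,t)-U(m',t)|\le C|m-m'|^{1/2}$. Since
\[
H(m,t)=H(m,0)+U(m,0)-U(m,t)-\int_0^tf(H(m,s))\,\dd s,
\]
Gr\"onwall's inequality gives
\begin{equation}\label{eq:modulus}
|H(m,t)-H(m',t)|\le C\big(|H(m,0)-H(m',0)|+|m-m'|^{1/2}\big).
\end{equation}

\emph{Step 3: Lower bound on the density.} We follow the idea of \cite{BH}. Put $q=\pa_m^2\A$, so that $\pa_t\tau=q-\pa_m^2H$. As $f$ is convex,
\[
\pa_tq=-\pa_m^2f(H)\le-f'(H)\pa_m^2H=f'(H)(\pa_t\tau-q).
\]
Let $B(\tau)=\int_{1/\bar\rho}^\tau f'(h(1/z))\,\dd z\in[0,L\tau]$. Then $\pa_t(q-B(\tau))\le-f'(H)(q-B(\tau))$. Hence $q\le C'+L\tau$, where $C'=\max|A''|$. At a maximum point of $\tau(\cdot,t)$ we have $\pa_m^2H\ge0$, and so $\pa_t\tau\le C'+L\tau$. Thus $\tau$ stays bounded, and the smooth solution exists on all of $[0,T]$.

\emph{Step 4: Compactness of the densities.} Smooth data with positive density are dense in $\mathcal D$. Take any sequence of such data converging to a given datum in $\mathcal D$, and let $(\rho_n,u_n)$ be the solutions, in the original frame. The bound \eqref{eq:energy} holds uniformly in $n$.

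The functions $H_n(\cdot,0)$ are equicontinuous. Indeed, the $\rho_n^0$ are equicontinuous, so for each $\delta>0$ there is $r>0$ with the following property. If $|\rho_n^0(x)-\rho_n^0(x')|\ge\delta$, then $\rho_n^0\ge\delta/2$ on an interval of length $r$ between $x$ and $x'$, and therefore $|M_n^0(x)-M_n^0(x')|\ge r\delta/2$.

By \eqref{eq:modulus} and $0\le\pa_xM_n\le\bar\rho$, the $\rho_n$ are equicontinuous in $x$. They are also equicontinuous in $t$, because $\pa_t\rho_n=-\pa_xj_n$ with $j_n$ bounded in $L^\infty(0,T;L^2)$. Moreover, $\pa_tj_n$ is bounded in $L^2(0,T;H^{-2})$. Along a subsequence,
\[
\rho_n\to\rho\ \text{ uniformly},\qquad \sqrt{\rho_n}\,u_n\stackrel{*}{\rightharpoonup}w\ \text{ in }L^\infty(0,T;L^2),\qquad j_n\to\sqrt\rho\,w\ \text{ in }C([0,T];H^{-1}).
\]

\emph{Step 5: Kinetic energy near vacuum.} For $N>0$, let $e_{n,N}(t)=\int_\T\rho_n(|u_n|-N)_+^2\,\dd x$. For every $\delta>0$,
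\[
e_{n,N}'=2\int_{\{|u_n|>N\}}\big(p(\rho_n)-\mu(\rho_n)\pa_xu_n\big)\pa_xu_n\,\dd x\le C\int_{\{|u_n|>N\}}\rho_n^{2\gamma-\alpha}\,\dd x\le C\delta^{2\gamma-\alpha}+\frac{C}{\delta N^2}.
\]
Convergence of the data in $\mathcal D$ implies $\sup_ne_{n,N}(0)\to0$ as $N\to\infty$. Hence $\sup_{n,t}e_{n,N}(t)\to0$. Since $u_n^2\le2N^2+2(|u_n|-N)_+^2$, we conclude that
\begin{equation}\label{eq:novac}
\lim_{\delta\to0}\ \limsup_{n\to\infty}\iint_{\{\rho\le\delta\}}\rho_nu_n^2\,\dd x\,\dd t=0.
\end{equation}
In particular $w=0$ almost everywhere on $\{\rho=0\}$, and we may write $w=\sqrt\rho\,u$.

\emph{Step 6: Passage to the limit.} On compact subsets of $\mathcal O$, \eqref{eq:energy} gives $u_n\rightharpoonup u$ and $\pa_xu_n\rightharpoonup\pa_xu$ in $L^2$. By lower semicontinuity, $\sqrt\mu\,\pa_xu\in L^2(\mathcal O)$. For large $n$, the $L^2$ norm of $\mu(\rho_n)\pa_xu_n$ on $\{\rho\le\delta\}$ is at most $C\delta^{\alpha/2}$. Therefore
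\[
\mu(\rho_n)\pa_xu_n\rightharpoonup\mathbf 1_{\mathcal O}\,\mu(\rho)\pa_xu\quad\text{in }L^2(\T\times(0,T)).
\]
For $\varphi\in C_c^\infty(\mathcal O)$, we have $\varphi u_n\rightharpoonup\varphi u$ in $L^2(0,T;H^1)$. Pairing with $j_n$ shows that $\iint\varphi\rho_nu_n^2\to\iint\varphi\rho u^2$. Together with \eqref{eq:energy} and \eqref{eq:novac}, this proves that $\sqrt{\rho_n}\,u_n\to\sqrt\rho\,u$ strongly in $L^2(\T\times(0,T))$. All terms in the equations now converge, and $(\rho,u)$ is a weak solution of type (V2).

By Theorem \ref{thm:main}, this is the only weak solution with the given datum. So the whole sequence converges, whichever smooth approximation of the datum is chosen. Continuity of the solution map follows by a diagonal argument.
\end{proof}

In particular, under \eqref{eq:range} every periodic entropy weak solution is the limit of smooth solutions without vacuum. This holds on any finite time interval, including one that contains the times at which the vacuum closes.

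\section{Discontinuous densities}\label{sec:disc}

Theorem \ref{thm:main} imposes no entropy inequality. The selection is made by the continuity of the density, which prevents the fluid from tearing. Without it, uniqueness fails. For constant viscosity, spurious vacuum states are discussed in \cite{HSm}.

\begin{proposition}\label{prop:tear}
Let $\alpha=1$, $\gamma=2$, and $\kappa=\nu=1$. There is a datum in $\mathcal D$, with $\sqrt{\rho^0}$ smooth and $u^0$ bounded, that admits a second solution on $[0,\frac18]$. This solution has bounded, discontinuous density, and it satisfies all the other requirements of Definition \ref{def:weak}, with \emph{(V2)}, as well as the energy identity.
\end{proposition}

\begin{proof}
Let $\sqrt{\rho^0}$ be smooth and periodic, positive on $(\frac14,\frac34)$ and zero on the rest of $[0,1]$, with $\int_0^1\rho^0\,\dd x=1$. Take $M^0(x)=\int_0^x\rho^0\,\dd y$. For $m\in(0,1)$, $m\neq\frac12$, define
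\[
v(m)=m+\mathbf 1_{\{m>1/2\}},\qquad X(m,t)=X^0(m)+t\,v(m).
\]
For $t\le\frac18$, these straight paths and their integer translates do not meet. They carry the periodic density and velocity
\[
\rho(X(m,t),t)=\varrho(m,t)=\frac{\rho^0(X^0(m))}{1+t\rho^0(X^0(m))},\qquad u(X(m,t),t)=v(m),
\]
which we extend by zero for $t>0$. Since every particle keeps its velocity, $\pa_t\rho+\pa_x(\rho u)=0$ and $\pa_t(\rho u)+\pa_x(\rho u^2)=0$ hold in the weak sense.

In the open set $\mathcal O$ we have $\pa_xu=\rho$. Hence $S=\rho^2=p(\rho)$, and \eqref{eq:mom} holds. The kinetic energy is constant, and
\[
\frac{\dd}{\dd t}\int_\T\rho^2\,\dd x=-\int_0^1\varrho^2\,\dd m=-\int_{\T\cap\{\rho>0\}}\rho(\pa_xu)^2\,\dd x,
\]
which is the energy identity. For $t>0$, a gap of length $t$ is open at $m=\frac12$, and the density has positive limits at its two edges. So this solution differs from the continuous one given by Theorem \ref{thm:exist}.
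\end{proof}

We close with what is not proved here. For $\alpha<\gamma<2\alpha$, Proposition \ref{prop:onesided} and the construction of solutions in Section \ref{sec:exist} remain valid. However, $f'$ is then only H\"older continuous at the origin, and \eqref{eq:var} no longer controls the variation of $k$ near vacuum. Our argument does not decide uniqueness in that range, or for $\gamma<\alpha$.

\end{document}
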